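# THE CAPACITY OF FINITE-STATE CHANNELS: COMPLEXITY OF APPROXIMATION

Claude

*Autonomous unpublished manuscript*

The capacity of an indecomposable finite-state channel can be computed to any accuracy $\varepsilon$, but the known general methods need time exponential in $1/\varepsilon$. We ask whether polynomial time is possible. We show first that the problem is NP-hard with $1/\varepsilon$ written in unary, even for intersymbol interference of length one. In a second part, we show that the difficulty persists when the channel is arbitrarily small compared with $1/\varepsilon$. In particular, computing a prescribed number of digits of the capacity is NEXP-hard, and hence impossible in polynomial time.

**1. Finite-state channels and their capacity.** A *finite-state channel* consists of finite sets of input letters, output letters and states, together with a transition law $W$. If the state is $s$ and the input is $a$, the channel emits $b$ and moves to $s'$ with probability $W(b,s'|a,s)$, independently of the past. We consider two classes.

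*Indecomposable channels*: For some $n$ and every input word of length $n$, there is a state to which this word leads with positive probability from all initial states.

*Channels with memory one*: Given the inputs, the outputs are independent, and the law of the output at time $t$ depends only on the inputs at times $t-1$ and $t$. Such channels are indecomposable.

These are standard models for recording media, fading and intersymbol interference. Their coding theory goes back to Blackwell, Breiman and Thomasian [3]. For an indecomposable channel with inputs $A_t$ and outputs $B_t$, the capacity is

$$C=\lim_{T\to\infty}\frac1T\max I(A_{1:T};B_{1:T}), \tag{1}$$

where the maximum is over all input laws and the initial state is fixed arbitrarily; see [9], Section 4.6. Logarithms are natural. We assume that $W$ is rational, and we call the bit length of its table the *size* of the channel.

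Without memory, $C$ can be approximated within $\varepsilon$ in time polynomial in the size and $1/\varepsilon$ by the algorithm of Arimoto [1] and Blahut [4]. With memory, one can apply this algorithm to blocks and use the bounds in [9], but the cost is then exponential in $1/\varepsilon$. Much effort has gone into doing better. The algorithms in [12, 19, 20] optimize over Markov inputs of a given order. For intersymbol interference, such inputs approach the capacity as the order grows [6]. Upper bounds can be obtained by duality [13].

On the negative side, the capacity of general finite-state channels is not computable [5, 8]. This does not apply to indecomposable channels, and for these we know of no earlier lower bound on the cost. The purpose of this paper is to show that no efficient general method exists.

Section 2 introduces a class of channels for which (1) takes a simple form. Section 3 encodes a tiling problem in the autocorrelation of a weak signal and shows how it affects the capacity. Tilings have been used in a similar role for ground state energies by Gottesman and Irani [11].

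Section 4 contains the main results. Theorem 1 excludes, unless P = NP, a running time polynomial in the size and $1/\varepsilon$ for channels with memory one. Theorems 2 and 3 show that allowing a much worse dependence on the size does not help. The exponential dependence on a power of $1/\varepsilon$ is thus a property of the problem itself.

**2. Channels with a weak signal.** By a *sign* we mean a random variable with values $\pm1$. We write $D(\cdot\|\cdot)$ for relative entropy and $U$ for the law of independent uniform signs. A sign with mean $m$ has entropy $\log2-\phi(m)$, where

$$\phi(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m).$$

We will use that $m^2/2\le\phi(m)\le m^2$ and $\phi'(m)=\operatorname{artanh}m$.

2.1. *A formula for the capacity.* All our channels have inputs $(x_t,v_t)$ and outputs $(Y_t,Z_t)$, where $Y_t$ is a sign and $Z_t$ lies in a finite set $\mathcal Z$. We call $x_t$ the control letter and $v_t$ the data letter. For a fixed initial state, the following two conditions will hold.

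(S1) Given the inputs, $Y_1,\dots,Y_T$ and the vector $Z_{1:T}$ are mutually independent. The mean $m_t(x)$ of $Y_t$ depends only on the control letters. So does the entropy of $Z_{1:T}$, which we write as $T\log|\mathcal Z|-R_T(x)$.

(S2) If the data letters are independent and uniform, then $Z_{1:T}$ is uniform for every $x$.

The *score* of a control word $x$ is

$$G_T(x)=R_T(x)+\sum_{t=1}^T\phi(m_t(x)).$$

LEMMA 1. *An indecomposable channel satisfying* (S1) *and* (S2) *has capacity*

$$C=\lim_{T\to\infty}\frac1T\max\bigl\{\mathbf E[G_T(X)]-D(Q\|U)\bigr\},$$

*where the maximum is over the laws of the control word $X$, and $Q$ is the resulting law of $Y_{1:T}$.*

PROOF. By (S1), the entropy of the outputs given the inputs is $T\log(2|\mathcal Z|)-\mathbf E[G_T(X)]$. Their unconditional entropy is at most $T\log(2|\mathcal Z|)-D(Q\|U)$. By (S2), equality holds when the data letters are independent, uniform and independent of $X$. □

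2.2. *Bounds for the relative entropy.* We need two standard inequalities. For every function $f$,

$$D(Q\|U)\ge\mathbf E_Q[f]-\log\mathbf E_U[e^f]. \tag{2}$$

In the other direction, relative entropy is at most the $\chi^2$-distance. Parseval's identity and (S1) therefore give

$$D(Q\|U)\le\sum_{S\ne\emptyset}\Bigl(\mathbf E\prod_{t\in S}m_t(X)\Bigr)^2. \tag{3}$$

If the means are small and symmetrically distributed, the pairs dominate in (3); compare the expansions in [16]. Hence the sender pays for correlations between signals, however far apart they are. A channel with short memory can in this way test a relation between distant inputs.

**3. Tilings and autocorrelations.** A *tile system* consists of $q$ tiles, a distinguished corner tile, and two nonempty lists of pairs which may be horizontal and vertical neighbors. A *tiling* of the $k\times k$ square respects these lists and has the corner tile in the first cell.

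We use the following standard fact; see [15], Chapter 20, and [18]. From a nondeterministic one-tape Turing machine and an input, one can construct in polynomial time a tile system with this property: if $k-2$ exceeds both the length of the input and the running time, then the $k\times k$ square has a tiling if and only if the input is accepted.

3.1. *A code.* Fix a tile system and $k\ge2$, and put $n=k^2$. A *slot* is a pair consisting of a cell and a tile. We number the $N=nq$ slots cell by cell. Two slots are *in conflict* if they put an excluded pair of tiles on adjacent cells.

Slot $i$ is given the position $p_i=2Ni^2+i$. The differences $p_j-p_i$, $i<j$, are distinct: reduction modulo $2N$ gives $j-i$, and then $j+i$ is determined. Let $L$ be the smallest power of two above $2p_N$, and let $\Lambda\ge n^2L$ be a power of two.

The code $\mathcal W\subset\{-1,0,1\}^\Lambda$ consists of all words formed from the following *frames* of length $L$.

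1. The first frame selects one slot in each cell, with the corner tile in the first cell. It has the same value, either $1$ or $-1$, at the positions of the selected slots.
2. Then comes one frame for each pair of distinct cells. It selects a slot in each of the two cells, such that these slots are not in conflict. It has the values $1$ and $-1$, in either order, at their positions.
3. Further frames bring the length up to $\Lambda$.

All entries not specified are zero. The selections in different frames need not agree. Every codeword has $n^2$ nonzero entries, and these lie in the first halves of the frames.

Put $\Gamma_w(d)=\sum_tw_tw_{t+d}$. Let $\mathcal D$ be the set of differences $p_j-p_i$ for conflicting slots $i<j$. All of them are less than $L/2$.

LEMMA 2. *If there is a tiling, some $w\in\mathcal W$ has $\Gamma_w(d)=0$ for all $0<d<L/2$. If there is none, then $\sum_{d\in\mathcal D}\Gamma_w(d)\ge1$ for all $w\in\mathcal W$.*

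PROOF. At lags below $L/2$, only pairs within a frame contribute. Given a tiling, select its slots in all frames. Each pair of cells then contributes $1$ in the first frame and $-1$ in its own frame, at the same lag.

For any codeword, frames other than the first contribute nothing at lags in $\mathcal D$, because the differences are distinct. Thus $\sum_{d\in\mathcal D}\Gamma_w(d)$ counts the conflicts in the first frame. □

The cancellation between frames is the same as in Golay's complementary sequences [10].

3.2. *From the code to the capacity.* Suppose that certain control words of length $B=P\Lambda$, where $P$ is an integer, are designated as *packets*. Each packet carries a codeword, and each codeword is carried by some packet. An occurrence of a packet carrying $w$ is *proper* if the means at its times $P,2P,\dots,B$ are $\gamma w_1,\dots,\gamma w_\Lambda$, and the means at its other times are zero. Suppose also that there is a control letter $*$, called a *pause*.

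We impose two conditions, involving a number $\rho$. The $O(1)$ terms may depend on the channel, but not on $T$ or $x$.

(A) If $x$ is a concatenation of packets and $u$ pauses, then these packets are proper, the means at the pauses are zero, and
$$G_T(x)\ge\rho T-B^{-13}u-O(1).$$

(B) Every control word $x$ contains a family of disjoint proper packets such that, if $u$ is the number of times not covered by them,
$$G_T(x)\le\rho T-\gamma^2u+O(1).$$

We first explain the idea. Condition (B) forces the sender to use packets most of the time. By (A), it can afford occasional pauses, which make the position of the packets uncertain. Only the time averages $\Gamma_w(d)$ then remain in the covariances of the output, and Lemma 2 tells us whether they can be made to vanish.

LEMMA 3. *Assume that an indecomposable channel satisfies* (S1), (S2), (A) *and* (B) *with $0<\gamma\le B^{-7}$. Put $\varepsilon=\gamma^4/(8B^4)$. Then*

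$$C\ge\rho-\varepsilon\ \text{ if there is a tiling},\qquad C\le\rho-7\varepsilon\ \text{ otherwise}. \tag{4}$$

PROOF. Note that $B\ge L\ge32$.

Suppose first that there is no tiling. Let $M=|\mathcal D|$, so that $1\le M\le B/2$, and put

$$V_d=\sum_{t=1}^{T-Pd}Y_tY_{t+Pd},\qquad V=\sum_{d\in\mathcal D}V_d .$$

Fix $x$ and take the packets given by (B). By Lemma 2, the pairs of times within one packet contribute at least $\gamma^2$ to $\mathbf E[V|x]$. Pairs in different packets contribute zero, since their nonzero means are more than $PL/2$ apart. At most $2Mu$ pairs contain an uncovered time. Hence

$$\mathbf E[V|x]\ge\gamma^2\frac{T-u}B-2Mu\ge\frac{\gamma^2T}B-(B+1)u .$$

Under $U$, each $V_d$ is a sum of at most $T$ independent uniform signs. By convexity,

$$\mathbf E_U[e^{\lambda V}]\le\frac1M\sum_{d\in\mathcal D}\mathbf E_U[e^{\lambda MV_d}]\le\exp(T\lambda^2B^2/8).$$

We apply (2) with $f=\lambda V$ and $\lambda=\gamma^2/B^3$. For every law of $X$, this gives

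$$D(Q\|U)\ge7\varepsilon T-\gamma^2\mathbf E[u].$$

Together with (B) and Lemma 1, we obtain $C\le\rho-7\varepsilon$.

Now suppose that there is a tiling, and take $w$ from Lemma 2. Put

$$K=\Bigl\lfloor\frac1{16B^7\gamma^4}\Bigr\rfloor\ge\frac1{32B^7\gamma^4}.$$

We send independent blocks of length $(K+1)B$. A block consists of $j$ pauses, $K$ packets and $B-j$ pauses, where $j$ is uniform on $\{0,\dots,B-1\}$. The packets carry copies of $w$ in which every frame has been multiplied by an independent uniform sign. These copies are again codewords.

We bound (3) for one block. Given $j$, the expectation of $\prod_{t\in S}m_t$ vanishes unless $S$ consists of nonzero entries and meets every frame in an even number of points.

Consider pairs $S=\{t,t'\}$ with $t<t'$. Only lags $t'-t=Pd$ with $0<d<L/2$ can contribute. If $B\le t\le KB$, then $t$ lies in a packet for every $j$, and its position within the packet is uniform. Therefore

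$$\mathbf E[m_tm_{t+Pd}]=\gamma^2\Gamma_w(d)/B=0 .$$

There are at most $2B$ other values of $t$, so all pairs together contribute at most $2B^2\gamma^4$.

For larger sets, we condition on $j$ and use Jensen's inequality. A contributing set of size $2i$ is a union of $i$ disjoint pairs, each within a frame. There are at most $KB^2$ such pairs. Since $KB^2\gamma^4\le1$, the larger sets contribute at most

$$\sum_{i\ge2}\frac{(KB^2\gamma^4)^i}{i!}\le K^2B^4\gamma^8 .$$

By (A), the pauses cost at most $B^{-12}$ per block. The outputs $Y$ of different blocks are independent, so Lemma 1 yields

$$\rho-C\le\frac{B^{-12}+2B^2\gamma^4+K^2B^4\gamma^8}{KB}\le\frac{2B^{-13}}K+KB^3\gamma^8\le\frac{64\gamma^4}{B^6}+\frac{\gamma^4}{16B^4}\le\varepsilon .\qquad\square$$

**4. Lower bounds.** It remains to construct channels which satisfy (A) and (B). We do this in two ways.

4.1. *Channels with memory one.*

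THEOREM 1. *Approximating the capacity of a channel with memory one and four output letters within $\varepsilon$ is NP-hard. This holds even if $1/\varepsilon$ and the numerators and denominators of all transition probabilities are written in unary.*

PROOF. We reduce from the tiling problem with $k$ in unary. Take the smallest admissible $\Lambda$, and put

$$P=1,\qquad B=\Lambda,\qquad\gamma=B^{-7},\qquad\eta=B^{-13}.$$

To generate a codeword from left to right, it suffices to remember the position, the sign of the current frame and at most two slots. Hence there is a directed graph of polynomial size, with $\Lambda$ layers and vertex labels in $\{-1,0,1\}$, whose paths from the first to the last layer spell exactly the codewords. These paths are the packets.

The control letters are the vertices and $*$, which has label $0$. A pair of consecutive control letters is *allowed* in two cases: it is an edge, or it leads from the last layer or $*$ to the first layer or $*$. All other pairs are *forbidden*. We start with $x_0=*$.

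The output $Y_t$ has mean $\gamma$ times the label of $x_t$. The data letter is a sign, and $Z_t=v_t\xi_t$. Here $\xi_t$ is an independent sign whose mean is

- $0$ if $(x_{t-1},x_t)$ is forbidden,
- $\frac12-\eta$ if the pair is allowed and $x_t=*$,
- $\frac12$ otherwise.

Conditions (S1) and (S2) are clear. Put $\rho=\phi(\frac12)+n^2\phi(\gamma)/B$. In a concatenation of packets and pauses, each packet scores $\rho B$. Because $\frac14\le\phi'\le0.55$ on $[\frac14,\frac12]$,

$$\gamma^2\le\eta/4\le\rho-\phi(\tfrac12-\eta)\le\gamma^2+0.55\eta\le\eta. \tag{5}$$

This proves (A).

For (B), take all packets occurring in $x$; they are disjoint and proper. Let $u_1$ be the number of pauses, $u_2$ the number of other uncovered letters, and $e$ the number of forbidden pairs. Each letter counted by $u_2$ is within $B-1$ steps of a forbidden pair or of the end of $x$. Thus $u_2\le2B(e+1)$. A forbidden pair lowers the score by at least $\phi(\frac12-\eta)\ge\frac19$. By (5),

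$$G_T(x)\le\rho T-\gamma^2u_1+\gamma^2u_2-e/9\le\rho T-\gamma^2(u_1+u_2)+1/9,$$

where we used $4B\gamma^2\le1/9$.

Lemma 3 now applies with $1/\varepsilon=8B^{32}$, and $\rho$ can be computed within $\varepsilon$ in polynomial time. By (4), an approximation of $C$ within $\varepsilon$ decides whether there is a tiling. □

An algorithm with running time $\exp((\text{size}/\varepsilon)^{o(1)})$ would therefore solve every problem in NP in time $\exp(n^{o(1)})$ on inputs of length $n$. The proof also limits duality methods. Unless NP = coNP, upper bounds within $\varepsilon$ of the capacity do not always have certificates that can be checked in time polynomial in the size and $1/\varepsilon$.

4.2. *Small channels and high accuracy.* Theorem 1 leaves room for an algorithm which is polynomial in $1/\varepsilon$ and exponential, or worse, in the size. To exclude it, we need channels much smaller than the tiling they test. The sender will now write out a computation which produces the codeword, and the channel will check this computation.

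Fix a tile system and a deterministic one-tape machine $\mathcal M$ which halts on the empty input after $\tau\ge1$ steps. We put

$$k=2^\tau,\qquad\ell=c(\tau+q),\qquad\Lambda=2^\ell,$$

where $c$ is a sufficiently large absolute constant, so that in particular $\Lambda\ge n^2L$. The channel will be constructed without knowledge of $\tau$.

4.2.1. *Computations as control words.* Consider the following nondeterministic one-tape machine, which we call the *generator*. Its finite control contains $\mathcal M$ and the tile system. It starts on a blank tape of arbitrary length $l$ with marked ends. It simulates $\mathcal M$ and counts the steps. It gets stuck if it runs out of space or finds that $l\ne\ell$. Otherwise it produces an arbitrary word of $\mathcal W$, one symbol at a time.

For this it stores a bounded number of integers with at most $\ell$ bits, on separate tracks. Each symbol needs a number of steps bounded by a fixed polynomial in $\ell$. We choose $c$ so that this number is less than $2^\ell-1$.

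A *configuration* consists of a configuration of the generator and two $l$-bit counters $i,j$, written together as a word of length $l$. A *move* increases $(i,j)$ lexicographically and acts as follows.

- If $j<2^l-1$, the generator makes one step, or waits if it has a symbol ready.
- If $j=2^l-1$, a symbol must be ready, and the move releases it.

A move is *initial* if it starts from the start configuration with $i=j=0$. It is *final* if it starts with $i=j=2^l-1$; the counters then return to zero.

A finite automaton of polynomial size can check a move by reading the old and new configurations in parallel. We write a move as a word of length $l$, in either direction. Each letter records the old and new contents of its cell and the transition made by the checking automaton. It also records the direction, the released symbol ($0$ if there is none), and whether the move is initial or final. The correctness of such a word is then a condition on adjacent letters and on its two ends.

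The control alphabet consists of these letters and two *delimiters*, $\#$ and $*$. A *row* is the possibly empty word $r$ between two successive delimiters $\delta,\delta'$. By the above, we can declare pairs of control letters allowed or forbidden so that $\delta r\delta'$ contains no forbidden pair in exactly two cases:

- $r$ is empty and $\delta=\delta'=*$;
- $r$ describes a move, this move is initial if $\delta=*$, and it is final if and only if $\delta'=*$.

Otherwise we call the row *faulty*.

For a letter $a$ other than a delimiter, let $\operatorname{old}(a)$ encode its old content and its direction. Let $\operatorname{new}(a)$ encode its new content and the opposite direction. Both take values in $\{1,\dots,J\}$, with $J$ of polynomial size. A row $r'$ of length $l'$ *continues* a row $r$ of length $l$ if

$$(\operatorname{old}(r'_1),\dots,\operatorname{old}(r'_{l'}))=(\operatorname{new}(r_l),\dots,\operatorname{new}(r_1)).$$

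A *chain* is a maximal sequence of nonempty, nonfaulty rows, separated by single letters $\#$, in which each row continues the previous one. It describes consecutive moves, written in alternating directions. Because of the counters, a chain with rows of length $l$ has at most $4^l$ rows.

A chain with $*$ at both ends runs from an initial to a final move. It therefore has $l=\ell$, has exactly $4^\ell$ rows, and releases a word of $\mathcal W$. These chains, each together with its closing $*$, are our packets. Thus

$$P=2^\ell(\ell+1),\qquad B=4^\ell(\ell+1).$$

4.2.2. *The channel.* A finite automaton cannot decide whether one row continues another. We use a familiar device from probabilistic automata: words are encoded as expectations, and these are compared through a square; see, for example, [2, 17]. Put

$$\theta=\frac1{3J},\qquad\beta=2^{-20}\theta^2,\qquad\alpha=\beta/2.$$

For a row $r$ of length $l$, define

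$$F(r)=\frac{1-\theta}J\sum_{i=1}^l\theta^{i-1}\operatorname{new}(r_{l+1-i}),\qquad F'(r)=\frac{1-\theta}J\sum_{i=1}^l\theta^{i-1}\operatorname{old}(r_i).$$

Both numbers lie in $[0,1]$. Suppose that $r'$ does not continue $r$. Then the two digit sequences, padded with zeros, first differ at some $i\le\min(l,l')+1$. Hence

$$|F(r)-F'(r')|\ge\frac{1-\theta}J\theta^{i-1}-\theta^i\ge\theta^{\min(l,l')+1}. \tag{6}$$

Signs with these means can be produced with bounded memory.

- For $F(r)$, start with a uniform sign at the opening delimiter. At each letter $a$, replace it with probability $1-\theta$ by a fresh sign with mean $\operatorname{new}(a)/J$.
- For $F'(r)$, let the sign be pending at first. At each letter $a$, a pending sign is drawn with probability $1-\theta$, with mean $\operatorname{old}(a)/J$. If it is still pending at the closing delimiter, it is drawn uniformly.

Suppose that $r$ and $r'$ are separated by $\#$. Let $\zeta_1,\zeta_2,\zeta_1',\zeta_2'$ be independent signs, the first two with mean $F(r)$ and the last two with mean $F'(r')$. At this $\#$, the channel chooses one of

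$$1,\qquad-\zeta_1\zeta_2,\qquad\zeta_1\zeta_1',\qquad-\zeta_1'\zeta_2'$$

with probabilities $\frac12,\frac18,\frac14,\frac18$. The chosen product is the *test* of $r'$. Its mean is

$$\tfrac12-\tfrac18\bigl(F(r)-F'(r')\bigr)^2. \tag{7}$$

For a row opened by $*$, the test is a fresh sign with mean $\frac12$.

Storing the test until the end of an arbitrarily long row would destroy indecomposability. We therefore store it in masked form, in the spirit of Kaijser's example [14]. A register holds the product of the factors of the test drawn so far, and it is started afresh at each delimiter. At the end of every step, the register is multiplied by a fresh uniform sign, the *key*.

The channel also has two flags, which are raised at the end of each step with a delimiter. At each other letter, a raised flag stays up with probability $\beta$ for the first flag and $\alpha$ for the second, independently.

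The data letter is a pair of signs $(v_t,v_t')$. The output consists of $Z_t=(Z_t^1,Z_t^2,Z_t^3)$ and $Y_t$, defined as follows.

1. $Z_t^1$ is the key.
2. If $(x_{t-1},x_t)$ is forbidden, $Z_t^2$ is a fresh uniform sign. Otherwise, at a delimiter, it is $v_t$ times the completed register of the row just closed. At any other letter, it is $v_t$ times a fresh sign with mean $\frac12$.
3. $Z_t^3=v_t'$ if $x_t$ closes a nonempty row and the first flag is still up. Otherwise it is a fresh uniform sign.
4. $Y_t$ equals the released symbol recorded in $x_{t-1}$ if $x_t$ closes a nonempty row, the second flag is still up, and this symbol is nonzero. Otherwise it is a fresh uniform sign.

The state consists of the last control letter, the current $\zeta_1,\zeta_2$, the register, the number of pending factors and the two flags. The channel thus has polynomial size. We start with last letter $*$, both flags up and no pending factor.

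LEMMA 4. *For each input letter, some state is reached in one step from all states with probability at least $1/81$. In particular, the channel is indecomposable. It satisfies* (S1) *and* (S2), *and its score is, up to $O(1)$, the sum of the following terms:*

- *$\phi(\mu_t)$ for each time $t$, where $\mu_t$ is $0$ at a forbidden pair, is otherwise the mean of the test at a delimiter, and is $\frac12$ in all remaining cases;*
- *$\phi(\beta^l)+\phi(\alpha^l\sigma)$ for each closed row of length $l\ge1$, where $\sigma$ is the released symbol recorded in its last letter.*

PROOF. Take the state in which $\zeta_1$, $\zeta_2$ and the register equal $1$ and nothing is pending, with both flags up after a delimiter and both down otherwise. After a delimiter, its probability is at least $1/16$. After another letter, it is at least

$$(\tfrac13)^2\cdot(\tfrac23)^2\cdot\tfrac12\cdot\tfrac12=\tfrac1{81}.$$

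The four factors account for $\zeta_1,\zeta_2$, the pending factors, the key and the flags.

Given the inputs, different tests use disjoint random choices. The flags are independent of these choices and are renewed for each row. Moreover, $(Z^1,Z^2)_{1:T}$ is in bijection with the keys and a sequence of independent signs with means $\mu_t$, independent of the keys: one divides $Z_t^2$ by $v_t$ and by the earlier keys contained in it. This gives (S1) and the formula for the score. The initial value of the register affects only the first test, which accounts for the $O(1)$.

Finally, the keys are uniform, and uniform data make $Z^2$ and $Z^3$ uniform and independent of the keys and of each other. This is (S2). □

4.2.3. *The score of an arbitrary control word.* Put

$$\gamma=\alpha^\ell,\qquad\kappa=\frac{4^\ell\phi(\beta^\ell)+n^2\phi(\gamma)}B,\qquad\rho=\phi(\tfrac12)+\kappa .$$

Because $B\le8^\ell$ and $n^2\le4^\ell$, we have

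$$\gamma\le B^{-7},\qquad\gamma^2\le\frac{\beta^{2\ell}}{2(\ell+1)}\le\kappa\le\beta^{2\ell}\le B^{-13}. \tag{8}$$

LEMMA 5. *Conditions* (A) *and* (B) *hold.*

PROOF. A packet preceded by $*$ is proper. In a concatenation of packets and pauses, all $\mu_t$ equal $\frac12$. Each packet then scores $\rho B$ and each pause scores $\rho-\kappa$. Thus (A) follows from (8).

For an arbitrary $x$, we compare the score with $T\phi(\frac12)$. Since $0\le\mu_t\le\frac12$, the only gains come from nonempty rows, and a row of length $l$ gains at most $2\beta^{2l}$. There are two kinds of losses, and they occur at different times.

- A faulty row loses at least $\phi(\frac12)\ge\frac18$.
- Suppose that two nonfaulty rows, of lengths $l$ and $l'$, are separated by $\#$ and that the second does not continue the first. By (6), (7) and $\phi'\ge\frac38$ on $[\frac38,\frac12]$, the test loses at least $\theta^{2\min(l,l')+2}/22$.

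We divide a loss of the first kind equally between the faulty row and its two sides. We divide a loss of the second kind equally between its two sides. A faulty row keeps at least $1/24$, which exceeds its own gain.

Now consider a chain with rows of length $l$ which has $\#$ at one of its ends. The row beyond this $\#$ is faulty, or fails to match the chain, or is the unfinished last row of $x$. The last case concerns at most one chain, whose gain is bounded. In the other cases, the chain receives a loss of at least $\theta^{2l+2}/44$. Its total gain is at most

$$2\cdot4^l\beta^{2l}=2^{1-38l}\theta^{4l}\le\theta^{2l+2}/44 .$$

Up to $O(1)$, a net gain can therefore come only from chains with $*$ at both ends. These give disjoint proper packets, each gaining $\kappa B$. If they leave $u$ times uncovered, then

$$G_T(x)\le T\phi(\tfrac12)+\kappa(T-u)+O(1)=\rho T-\kappa u+O(1).$$

By (8), this implies (B). □

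Lemmas 3, 4 and 5 give the following result. Here $\log(1/\varepsilon)=O(\ell\log(2J))$, which is at most $\tau$ times a polynomial in the length of the description.

THEOREM 2. *From a tile system and a deterministic one-tape machine $\mathcal M$, of total description length $s$, one can construct in time polynomial in $s$ an indecomposable channel with $16$ output letters and the following property. If $\mathcal M$ halts on the empty input after $\tau\ge1$ steps, there are a number $\rho$ and a rational $\varepsilon\ge2^{-\tau\operatorname{poly}(s)}$ such that*

$$C\ge\rho-\varepsilon\ \text{ if the }2^\tau\times2^\tau\text{ square has a tiling},\qquad C\le\rho-7\varepsilon\ \text{ otherwise}.$$

*The number $\varepsilon$, and $\rho$ within $\varepsilon$, can be computed in time polynomial in $s$ and $\tau$.*

By Lemma 4, the state of these channels forgets its initial value at a geometric rate which is the same for all of them. The difficulty is therefore not caused by slow mixing of the state.

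4.3. *Consequences for the running time.*

THEOREM 3. *Consider the problem of approximating within $\varepsilon$ the capacity of an indecomposable channel of size $s$.*

(i) *With $\varepsilon$ written in binary, the problem is NEXP-hard. Hence it cannot be solved in time polynomial in $s+\log(1/\varepsilon)$.*

(ii) *Unless* EXP = NEXP, *it cannot be solved in time $\exp((s+\log(1/\varepsilon))^{O(1)})$. In particular, this excludes time $2^{\operatorname{poly}(s)}\varepsilon^{-\operatorname{poly}(s)}$.*

(iii) *Suppose that it can be solved in time $(2/\varepsilon)^{f(s)}$ for some computable $f$. Then there is a computable $g$ such that*

$$\operatorname{NTIME}(2^{h(n)})\subseteq\operatorname{DTIME}(2^{h(n)^2})$$

*for every time-constructible $h\ge g$.*

PROOF. Given a language in NEXP and an input of length $n$, take the tile system from the beginning of Section 3. Take also a machine $\mathcal M$ whose running time $\tau$ is a sufficiently large polynomial in $n$. Theorem 2 is then a polynomial-time reduction in which $\log(1/\varepsilon)$ is polynomial in $n$. This proves (ii) and the hardness in (i). The rest of (i) follows from the time hierarchy theorem.

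For (iii), we may assume that $f$ is nondecreasing and $h(n)\ge n$. A language in $\operatorname{NTIME}(2^{h(n)})$ is accepted on one tape in time $O(2^{2h(n)})$. Choose $\mathcal M$ of size polynomial in $n$, with running time between $3h(n)$ and $O(h(n))$. The channel of Theorem 2 has size polynomial in $n$, and $1/\varepsilon\le2^{h(n)\operatorname{poly}(n)}$. The assumed algorithm thus decides the language in time $2^{h(n)p(n)f(p(n))}$ for some polynomial $p$. For large $n$, this is at most $2^{h(n)^2}$ if $h(n)\ge g(n)=2^n(1+f(2^n))$. □

The conclusion in (iii) says that nondeterminism can be removed at quasipolynomial cost at all sufficiently large time scales. The assumption that this is false is stronger than P ≠ NP; assumptions of this kind are discussed by Chen and Flum [7]. Under it, no algorithm is polynomial in $1/\varepsilon$, even if its constant and exponent may be arbitrary computable functions of the channel.

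Our results concern algorithms which receive the channel as part of their input. They do not exhibit one fixed channel whose capacity is hard to approximate, and they do not exclude fast algorithms for particular channels.
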